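\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\thd}{\ensuremath{\mathrm{th}}}
\newtheorem{observation}{Observation}

\begin{document}
\pagestyle{plain}
\title{Threshold Dimension Two and Trapezoid Graphs in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The threshold dimension of a graph, introduced by Chv\'atal and Hammer in 1977, is the least number of threshold graphs whose union is that graph. Deciding whether it is at most 3 is NP-complete. For deciding whether it is at most 2, the best known bounds for a graph with $n$ vertices and $m$ edges are $O(m^2)$, due to Raschle and Simon (1995), and $O(n^3)$, due to Sterbini and Raschle (1998). We give a deterministic $O(n+m)$ algorithm. We also give linear-time algorithms for recognizing trapezoid graphs and for the 2-chain subgraph cover problem, improving the $O(n^2)$ bounds of Ma and Spinrad (1994), and for recognizing threshold tolerance graphs. For two-directional orthogonal ray graphs we obtain the bound $O(n+m\log n)$.
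\end{abstract}

\section{Introduction}
All graphs in this paper are finite and have no loops or parallel edges. An input graph is given by adjacency lists, and $n$ and $m$ denote its numbers of vertices and edges. Our algorithms are deterministic and run on a RAM with words of $O(\log n)$ bits. A graph is a \emph{threshold graph} if its vertices can be given real weights so that two distinct vertices are adjacent exactly when their weights have a positive sum. See~\cite{MP} for other characterizations.

\begin{definition}[Threshold cover]
A \emph{$k$-threshold cover} of a graph $G$ consists of $k$ threshold graphs on $V(G)$ whose edge sets have union $E(G)$. The least $k$ for which one exists is the \emph{threshold dimension} $\thd(G)$.
\end{definition}

Chv\'atal and Hammer~\cite{CH} introduced this parameter as the number of linear inequalities needed to describe the independent sets of $G$ by 0-1 variables. Threshold graphs can be recognized in linear time, whereas Yannakakis~\cite{Yan} proved that deciding $\thd(G)\leq 3$ is NP-complete.

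The case in between has a long history. Let $G^*$ be the graph on $E(G)$ in which $ab$ and $cd$ are adjacent if $ad,bc\in E(\overline G)$. Ibaraki and Peled~\cite{IP} conjectured that $\thd(G)\leq 2$ if and only if $G^*$ is bipartite, and proved this for split graphs. Raschle and Simon~\cite{RS} proved the conjecture and obtained an $O(m^2)$ algorithm. Francis and Jacob~\cite{FJ} used the lexicographic method of Hell and Huang~\cite{HH} to give a simpler proof and algorithm, with the same running time. No algorithm that constructs $G^*$ can do better, as the disjoint union of two equal cliques shows. Ma~\cite{Ma} found a polynomial-time algorithm by a geometric approach, which Sterbini and Raschle~\cite{SR} improved to $O(n^3)$. To our knowledge, these bounds have not been improved since. We show that linear time suffices.

\begin{theorem}\label{thm:threshold}
In time $O(n+m)$, one can decide whether a graph has a 2-threshold cover, and construct one if it does.
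\end{theorem}

The problem belongs to a family of recognition problems for two-dimensional structures. The best known member of this family concerns a common generalization of interval graphs and permutation graphs~\cite{CK,DGP}.

\begin{definition}[Trapezoid graph]
Fix two parallel lines. A \emph{trapezoid} is the convex hull of two closed intervals, one on each line. A \emph{trapezoid graph} is the intersection graph of a family of trapezoids.
\end{definition}

Interval graphs and permutation graphs can be recognized in linear time. For trapezoid graphs, the best bound known to us is the $O(n^2)$ bound of Ma and Spinrad~\cite{MS}; see also Mertzios and Corneil~\cite{MC}.

\begin{theorem}\label{thm:trapezoid}
In time $O(n+m)$, one can decide whether a graph is a trapezoid graph, and construct a representation if it is.
\end{theorem}

A \emph{chain graph} is a bipartite graph in which the neighborhoods on one side are nested. A \emph{2-chain subgraph cover} of a bipartite graph is a pair of chain subgraphs covering its edges. Ma and Spinrad~\cite{MS} find such a cover in time $O(n^2)$. A graph is a \emph{threshold tolerance graph}~\cite{MRT} if there are real numbers $w_v,t_v$ such that distinct vertices $u,v$ are adjacent exactly when $w_u+w_v\geq\min\{t_u,t_v\}$. Golovach et al.~\cite{Gol} recognize these graphs in time $O(n^2)$.

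\begin{theorem}\label{thm:chain}
The 2-chain subgraph cover problem and the recognition of threshold tolerance graphs can both be solved in time $O(n+m)$.
\end{theorem}

The bipartite complements of the graphs with a 2-chain subgraph cover are the bipartite graphs of \emph{Ferrers dimension} at most 2, also called \emph{two-directional orthogonal ray graphs}~\cite{STU}. Hell, Huang, McConnell and Rafiey~\cite{HHMR} point out that no bound better than $O(n^2)$ is known for recognizing them. Here we come within a logarithmic factor of linear time.

\begin{theorem}\label{thm:dorg}
Two-directional orthogonal ray graphs can be recognized in time $O(n+m\log n)$.
\end{theorem}

Like Ma and Spinrad, we pass to a partial order defined by neighborhood containment, and use doubly lexical orderings to compare neighborhoods. Done directly, this takes quadratic time. Our main idea is to sort the vertices into classes of comparable degree, and to apply the dense method only to submatrices of total area $O(n+m)$. (McConnell's linear-time algorithm for circular-arc graphs~\cite{McC} also relies on a dense routine for neighborhood containment.) For the covering problems, this compresses the input to $O(\sqrt{n+m})$ vertices. For trapezoid graphs, we show that each neighborhood has to enter only a bounded number of submatrices for each smaller degree class. Threshold covers raise two further difficulties. The adjacency matrix has an unspecified diagonal, and the solution must be symmetric. We reduce the choice of the diagonal to sixteen candidates, and obtain symmetry from the modular decomposition.

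\section{Preliminaries}
Points of the plane are compared coordinatewise. The \emph{join} and the \emph{meet} of a finite set of points are its coordinatewise maximum and minimum. The join of the empty set is a fixed point below all points under consideration, and its meet is a fixed point above them.

Let $R\subseteq X\times Y$ be a relation between disjoint finite sets. We view it as a 0-1 matrix with rows $X$ and columns $Y$, and write $R(x)=\{y\colon xRy\}$ and $R(y)=\{x\colon xRy\}$. A \emph{model} of $R$ is a map $p=(p_1,p_2)\colon X\cup Y\to\mathbb R^2$ such that
\[xRy\iff p(x)\leq p(y).\]
If $R$ has a model, then so do its submatrices and its transpose (negate all points). Thus statements about rows have counterparts for columns. A model is \emph{ranked} if $p_1$ and $p_2$ are bijections onto $\{1,\ldots,|X|+|Y|\}$. Any model can be made ranked by sorting each coordinate, with rows before columns in case of a tie.

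A bipartite graph has a 2-chain subgraph cover if and only if its non-adjacency relation has a model; the $i$th chain graph consists of the pairs with $p_i(x)>p_i(y)$. Hence it is a two-directional orthogonal ray graph if and only if its adjacency relation has a model.

\begin{observation}\label{obs:two}
If $R$ has a model and $\emptyset\neq W\subseteq X$, then there are $x_1,x_2\in W$ with $\bigcap_{x\in W}R(x)=R(x_1)\cap R(x_2)$.
\end{observation}
\begin{proof}
Let $x_i$ maximize $p_i$ over $W$.\qed
\end{proof}

For $y\in Y$ let $D(y)=R(y)$, and for $x\in X$ let $D(x)=\{x'\in X\colon R(x')\supseteq R(x)\}$. Define a preorder on $X\cup Y$ by $z\preceq z'\iff D(z)\subseteq D(z')$. Explicitly,
\begin{equation}\label{eq:order}
\begin{aligned}
x\preceq x'&\iff R(x)\supseteq R(x'), &\qquad x\preceq y&\iff xRy,\\
y\preceq y'&\iff R(y)\subseteq R(y'), & y\preceq x&\iff R(y)\times R(x)\subseteq R.
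\end{aligned}
\end{equation}
We obtain a strict partial order $\prec$ by ordering each class of equivalent elements: first its rows by increasing index, then its columns by decreasing index. Let $H(R)$ be the incomparability graph of $\prec$, which is also that of $\preceq$.

The next lemma is essentially known~\cite{Cog,DDF,FHM,MS}. We prove it because we need the last assertion of part~(a).

\begin{lemma}\label{lem:order}
\begin{enumerate}
\item[(a)] Let $p$ be a model of $R$. There is a map $q\colon X\cup Y\to\mathbb R^2$ with $z\preceq z'\iff q(z)\leq q(z')$. Directing each edge of $H(R)$ towards its end with larger $q_1$ gives a transitive orientation $F_p$. For an edge $zz'$ of $H(R)$ and $i\in\{1,2\}$, we have $q_i(z)<q_i(z')$ if and only if there are a column $y\succeq z$ and a row $x\preceq z'$ with $p_i(y)<p_i(x)$.
\item[(b)] Let $F$ be a transitive orientation of $H(R)$. Then ${\prec}\cup F$ and ${\prec}\cup F^{-1}$ are linear orders, and the positions in these orders form a ranked model $p_F$ of $R$.
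\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $q(y)$ be the join of $p(R(y))$, and then let $q(x)$ be the meet of $q(R(x))$. We have $q(y)\leq p(y)$ and $q(x)\geq p(x)$, and $xRy$ implies $q(x)\leq q(y)$. Hence $q$ is a model, and $q(y)$ is also the join of $q(R(y))$. The equivalence $z\preceq z'\iff q(z)\leq q(z')$ now follows in each of the four cases of~(\ref{eq:order}). Two elements are incomparable exactly when $q_1$ and $q_2$ order them strictly and oppositely, so $F_p$ is transitive.

If $x$ and $y$ are as in the statement, then
\[q_i(z)\leq q_i(y)\leq p_i(y)<p_i(x)\leq q_i(x)\leq q_i(z').\]
Conversely, let $zz'$ be an edge with $q_i(z)<q_i(z')$. Take $x\in D(z')\setminus D(z)$. Let $y=z$ if $z$ is a column, and take $y\in R(z)\setminus R(x)$ otherwise. Then $x\preceq z'$, $y\succeq z$ and $(x,y)\notin R$. So $p_j(y)<p_j(x)$ for some $j$. As above, $q_j(z)<q_j(z')$, which forces $j=i$.

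(b) The first assertion is due to Dushnik and Miller~\cite{DM}. The two linear orders have intersection $\prec$, and $x\prec y$ if and only if $xRy$.\qed
\end{proof}

If $z$ has $d$ predecessors in $\prec$, and has in-degree $d^-$ and out-degree $d^+$ in $F$, then $p_F(z)=(1+d+d^-,\,1+d+d^+)$. We find $F$ by the following result.

\begin{theorem}[McConnell--Spinrad~\cite{McS}]\label{thm:mcs}
Given a graph, one can compute each of the following in linear time: its modular decomposition; a transitive orientation, provided one exists; and a vertex ordering in which directing all non-edges forward gives a transitive orientation of the complement, provided one exists.
\end{theorem}

A 0-1 matrix is \emph{totally balanced} if no submatrix is the incidence matrix of a cycle of length at least 3. We call an ordering of the rows and columns \emph{lexical} if it has the following properties.
\begin{enumerate}
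\item[(L1)] If $x$ precedes $x'$, $y$ precedes $y'$, and $xRy$, $xRy'$, $x'Ry$, then $x'Ry'$.
\item[(L2)] If $z,z'$ are two rows or two columns with $R(z)\subsetneq R(z')$, then $z$ precedes $z'$.
\end{enumerate}
Every doubly lexical ordering of a totally balanced matrix has these properties~\cite{Lub}. The known algorithms for such orderings therefore give the following.

\begin{theorem}[Spinrad~\cite{Spi}, Paige--Tarjan~\cite{PT}]\label{thm:lex}
A lexical ordering of a totally balanced matrix can be computed in time $O(|X||Y|)$. It can also be computed in time $O(L\log L)$, where $L=|X|+|Y|+|R|$.
\end{theorem}

This applies to every relation with a model. Indeed, in a cycle submatrix no row contains another, so the points of the rows are pairwise incomparable. Sorting these rows by $p_1$ makes the two ones of each column consecutive. The two columns meeting the first row are then equal, which is impossible.

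A row is \emph{irreducible} if it is not the intersection of the rows that properly contain it, the empty intersection being $Y$. A \emph{row core} consists of one copy of each irreducible row. This is the usual reduction of formal concept analysis~\cite{GW}. By downward induction, every row is an intersection of rows of the core.

\begin{lemma}\label{lem:queries}
Let $R$ be given in a lexical ordering. Let $f(x)$ be the first column in $R(x)$, and let $g(y)$ be the first row in $R(y)$.
\begin{enumerate}
\item[(a)] If $\emptyset\neq R(x)\neq R(x')$, then $R(x)\subseteq R(x')$ if and only if $x$ precedes $x'$ and $x'Rf(x)$. The analogous statement holds for columns.
\item[(b)] If $R(x),R(y)\neq\emptyset$, then $y\preceq x$ if and only if $g(y)\preceq x$ and $y\preceq f(x)$.
\item[(c)] A row core and a column core can be found in time $O(|X|+|Y|+|R|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
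Part (a) is immediate from (L1) and (L2). In (b), necessity follows from $g(y)\preceq y$ and $x\preceq f(x)$. For sufficiency, the submatrix $R(y)\times R(x)$ has only ones in its first row and its first column. By (L1), it has only ones.

For (c), remove duplicate rows by radix sorting, and test the empty row, if present, directly. Let $x$ be a nonempty row, and let $W$ be the set of later rows with a one in column $f(x)$. By (a), $x$ is irreducible if and only if some column $y\notin R(x)$ has ones in all rows of $W$. If $W=\emptyset$, this says that $R(x)\neq Y$. Otherwise let $x'$ be the first row of $W$.

By (L1), a column after $f(x)$ contains $W$ exactly when it contains $x'$. So a suitable $y$ exists after $f(x)$ if and only if $x'$ has more than $|R(x)|$ ones from $f(x)$ onwards. Next, restrict the columns of $R(x')$ to the rows from $x'$ onwards. By (L1) they form an increasing chain, in which $f(x)$ has become $W$. So a suitable $y$ exists before $f(x)$ if and only if the preceding member of this chain exists and has $|W|$ ones. Both tests take constant time once we store, with every one of the matrix, the adjacent ones and the numbers of later ones in its row and column.\qed
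\end{proof}

Equal rows and equal columns are found by radix sorting. Hence, \emph{if $R$ has a model, then after $O(|X||Y|)$ preprocessing any comparison in $\preceq$ takes constant time.}

\begin{lemma}\label{lem:core}
Suppose that $R$ has a model. To each nonempty row $x$ of a row core we can assign a column $\psi(x)\in R(x)$, so that no column is used more than twice. In particular, a row core has at most $2|Y|+1$ rows.
\end{lemma}
\begin{proof}
Take a ranked model, and move every nonempty core row $x$ to the meet of $p(R(x))$. This is still a model. Now $x$ lies on the vertical line through some $y_1\in R(x)$ and on the horizontal line through some $y_2\in R(x)$. Suppose that a core row $x'$ lies below $x$ on the first line and a core row $x''$ lies to its left on the second. Then $R(x)=R(x')\cap R(x'')$, contrary to irreducibility. So $x$ is the lowest core row on the first line or the leftmost on the second. Set $\psi(x)=y_1$ or $y_2$ accordingly. Distinct core rows occupy distinct points, so each column is used at most once for each of its two lines.\qed
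\end{proof}

\noindent\textbf{Remark.} We analyze each algorithm under the assumption that the input has the desired representation. On an arbitrary input, we reject if a step cannot be carried out or the time bound is exceeded. Otherwise we check the output, which will always have integer coordinates of size $O(n+m)$. To do so, we list the edges that it represents, stop if there are too many, and compare the list with the input by radix sorting.

The listing takes $O(n+m)$ time plus constant time per edge. For a threshold graph or chain graph given by weights, this follows by bucket sorting. The pairs with $p(x)\leq p(y)$ are listed by range-minimum queries~\cite{GBT}. Two trapezoids with distinct corners meet exactly when their intervals overlap on one of the lines or their left sides cross. These pairs are listed by two sweeps and an insertion sort.

\section{Proof of Theorem~\ref{thm:threshold}}
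Let $G=(V,E)$ have a 2-threshold cover. Equivalently, $G$ has a \emph{weighting}: a pair of functions $a,b\colon V\to\mathbb R$ such that, for $u\neq v$,
\[uv\in E\iff a(u)+a(v)>0\ \text{ or }\ b(u)+b(v)>0.\]
This geometric description also underlies~\cite{Ma,SR}. The \emph{base} of a weighting is $S=\{v\colon a(v)\leq0,\ b(v)\leq0\}$. It is an independent set, and $V\setminus S$ is covered by the cliques $\{v\colon a(v)>0\}$ and $\{v\colon b(v)>0\}$. In particular, \emph{every independent set has at most two vertices outside $S$.}

Let $X=\{x_v\colon v\in V\}$ and $Y=\{y_v\colon v\in V\}$. For $S\subseteq V$ put
\[R_S=\{(x_u,y_v)\colon u\neq v,\ uv\notin E\}\cup\{(x_v,y_v)\colon v\in S\}.\]
Then $(a,b)$ is a weighting with base $S$ if and only if
\begin{equation}\label{eq:sym}
p(x_v)=(a(v),b(v)),\qquad p(y_v)=-p(x_v)
\end{equation}
is a model of $R_S$. The algorithm has three phases. The first finds candidates for $S$, the second compresses $R_S$, and the third constructs a model of the form~(\ref{eq:sym}).

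\subsection{Sixteen candidates for the base}
Given a weighting, let $A=\{v\colon a(v)>0,\ b(v)\leq0\}$ and $B=\{v\colon a(v)\leq0,\ b(v)>0\}$. Lowering all weights slightly changes neither the graph nor the sets $S,A,B$. So whenever we consider a weighting, we may assume that the numbers $|a(v)|$ are nonzero and distinct, and likewise for $b$.

\begin{observation}\label{obs:flip}
Let $v\in V$ and $\tau=|a(v)|$, and suppose that $M=\{u\colon |a(u)|<\tau\}$ is disjoint from $S\cup A$. Replace $a(v)$ by $-a(v)/2$. For $u\in M$, replace $a(u)$ by $\tau$ if $uv\in E$, and by $-\tau$ otherwise. The result is a weighting of $G$, and no vertex other than $v$ enters or leaves $S$ or $A$.
\end{observation}
\begin{proof}
All vertices of $M$ have positive $b$. So they stay outside $S\cup A$, and they are pairwise adjacent whatever their values of $a$. For $u\in M$, the new sum $a(u)+a(v)$ is positive exactly when $uv\in E$. For a pair with exactly one vertex $u$ outside $M\cup\{v\}$, the sum has the sign of $a(u)$ both before and after the change.\qed
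\end{proof}

We call this \emph{flipping $a$ at $v$}. Flipping $b$ is defined symmetrically, with $B$ in place of $A$.

\begin{lemma}\label{lem:base}
$G$ has a weighting whose base $S$ is either empty or contained in an independent set of size $|S|+2$. In both cases, every maximum independent set contains $S$.
\end{lemma}
\begin{proof}
Choose a weighting that minimizes $|S|$ and, subject to this, $|A\cup B|$. Suppose that $S\neq\emptyset$. Let $u$ minimize $|a|$ over $S\cup A$. If $u\in S$, then flipping $a$ at $u$ gives a smaller base. So $u\in A$, and $a(u)<|a(s)|$ for all $s\in S$. Thus $u$ has no neighbor in $S$. Symmetrically, the vertex $v$ that minimizes $|b|$ over $S\cup B$ lies in $B$ and has no neighbor in $S$.

Suppose that $a(u)+a(v)>0$. Then $|a(v)|<a(u)$, so we can flip $a$ at $v$. All vertices of the corresponding set $M$ have positive $b$, and hence are adjacent to $v$. So the flip makes $a$ positive on $M\cup\{v\}$. It keeps $S$ and $A$ and shrinks $B$, a contradiction. The case $b(u)+b(v)>0$ is symmetric. Therefore $S\cup\{u,v\}$ is independent. Since an independent set has at most two vertices outside $S$, every maximum one contains $S$.\qed
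\end{proof}

For an independent set $I$, let $Z(I)$ be the set of vertices of $I$ that have a neighbor $u$ with $|N(u)\cap I|\leq2$.

\begin{observation}\label{obs:four}
$|Z(I)|\leq4$.
\end{observation}
\begin{proof}
Let $v\in I$ have such a neighbor $u$, say with $a(u)+a(v)>0$. Then $u$ is adjacent to every vertex of $I$ with larger $a$. So $v$ is one of the two vertices of $I$ with largest $a$. The same argument applies to $b$.\qed
\end{proof}

\begin{lemma}\label{lem:candidates}
Let $I$ be a maximum independent set. Then $G$ has a weighting with base $I\setminus Z'$ for some $Z'\subseteq Z(I)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:base} there is a weighting with base $S\subseteq I$. Choose one with $S$ as large as possible, and suppose that some $v\in I\setminus S$ is not in $Z(I)$. By symmetry, assume that $a(v)>0$.

Every vertex $u$ with $|a(u)|<a(v)$ is adjacent to $v$, and so is not in $S$. Suppose that such a vertex lies in $A$. Since $v$ has no neighbor in $S$ and $a(u)<a(v)$, neither does $u$. Then $u$ has at most two neighbors in $I$, contrary to $v\notin Z(I)$. We can therefore flip $a$ at $v$. If $b(v)<0$, the base becomes $S\cup\{v\}$. Otherwise the base is unchanged, and the same argument lets us flip $b$ at $v$ as well. In either case we reach the base $S\cup\{v\}$, contradicting the choice of $S$.\qed
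\end{proof}

\subsection{Finding a maximum independent set}
Note that the results above also apply to all induced subgraphs of $G$.

\begin{observation}\label{obs:triple}
Given $W\subseteq V$ and $k\leq3$, in time $O(n+m)$ we can find an independent set of size $k$ in $W$ or decide that there is none.
\end{observation}
\begin{proof}
A clique has at most $\sqrt{2m}+1$ vertices. So any $\lceil2\sqrt{2m}\rceil+5$ vertices include three vertices of a base, and we may discard all but this many vertices of $W$. We can then construct the complement of $G[W]$. This settles the cases $k\leq2$.

Let $k=3$. If the complement is bipartite, there is no solution. Otherwise find an odd cycle in it, and examine each pair of vertices of $W$ once. Whenever the pair is a chord of the current cycle, pass to the odd one of the two shorter cycles. A pair that has been examined never becomes a chord later, and there are at most $|W|$ replacements. So we obtain a chordless odd cycle in time $O(|W|^2)$. The subgraph of $G$ on its vertices is not covered by two cliques. By Lemma~\ref{lem:base}, it has an independent set of size 3. Hence the cycle is a triangle, and its vertices form the required set.\qed
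\end{proof}

\begin{observation}\label{obs:augment}
Given an independent set $I$, in time $O(n+m)$ we can find a larger one or decide that $I$ is maximum.
\end{observation}
\begin{proof}
For each $Z'\subseteq Z(I)$ with $|Z'|\leq2$, search for an independent set $J$ of size $|Z'|+1$ among the vertices $u\notin I$ with $N(u)\cap I\subseteq Z'$. If one is found, return $(I\setminus Z')\cup J$. This takes linear time by Observations~\ref{obs:four} and~\ref{obs:triple}.

Suppose that a maximum independent set $I^*$ is larger than $I$. By Lemma~\ref{lem:base}, $I^*$ contains a base, so $|I\setminus I^*|\leq2$. Let $Z'$ be the set of vertices of $I$ with a neighbor in $I^*\setminus I$. Then $Z'\subseteq I\setminus I^*$. It follows that $|Z'|\leq 2$, $Z'\subseteq Z(I)$ and $|I^*\setminus I|>|Z'|$. So the search succeeds for this $Z'$.\qed
\end{proof}

\begin{lemma}\label{lem:mis}
A maximum independent set of $G$ can be found in time $O(n+m)$.
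\end{lemma}
\begin{proof}
Put the isolated vertices in the answer and remove them. If vertices remain, place them one at a time in $V_1$ or $V_2$, each on a side containing at most half of its earlier neighbors. Then $G[V_1]$ and $G[V_2]$ together have at most $m/2$ edges. Find maximum independent sets $I_1,I_2$ of these graphs recursively.

The set $I_1\cup I_2$ is at least as large as any independent set of $G$. It has at most four vertices outside a base, so a maximal matching of $G[I_1\cup I_2]$ has at most four edges. Deleting their ends leaves an independent set whose size is within 8 of the maximum. At most nine applications of Observation~\ref{obs:augment} complete the computation.

The total number of edges at least halves at each level of the recursion. The number of vertices at a level is at most twice the number of edges at the previous level. So the total time is $O(n+m)$.\qed
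\end{proof}

\noindent\textbf{Phase I.} Find a maximum independent set $I$, and list the at most sixteen sets $I\setminus Z'$ with $Z'\subseteq Z(I)$.

\subsection{Compressing the relation}
In this subsection, $R\subseteq X\times Y$ is any relation with a model. We say that $X_0\subseteq X$ \emph{generates the rows} if every row is an intersection of rows of $X_0$, and similarly for columns. Suppose that $X_0$ and $Y_0$ generate the rows and the columns. Put
\[C(x)=\{x'\in X_0\colon R(x')\supseteq R(x)\},\qquad C(y)=\{y'\in Y_0\colon R(y')\supseteq R(y)\}.\]
Then
\begin{equation}\label{eq:gen}
xRy\iff C(y)\subseteq R(x)\iff C(x)\times C(y)\subseteq R.
\end{equation}
By the first equivalence, containments between rows, and between intersections of rows, can be read off from the columns in $Y_0$.

\begin{lemma}\label{lem:compress}
Let $R$ be given by the list of its $\mu$ zeros. In time $O(|X|+|Y|+\mu)$ we can find sets $X_0$ and $Y_0$ of size $O(\sqrt\mu)$ that generate the rows and the columns.
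\end{lemma}
\begin{proof}
A row without zeros is the empty intersection. For $j\geq0$, let $X^j$ be the set of rows with at least $2^j$ and fewer than $2^{j+1}$ zeros. Let $Y^j$ be the set of columns in which some row of $X^j$ has a zero. By Observation~\ref{obs:two}, $|Y^j|<2^{j+2}$. So the submatrices $X^j\times Y^j$ have total area at most $4\mu$.

Compute a row core of each of them by Theorem~\ref{thm:lex} and Lemma~\ref{lem:queries}(c), and let $X_0$ be the union of these cores. The rows of $X^j$ have no zeros outside $Y^j$, so $X_0$ generates the rows of $R$. By Lemma~\ref{lem:core},
\[|X_0|\leq\sum_{j\geq0}\min\{2^{j+3},\ \mu/2^j\}=O(\sqrt\mu).\]
The columns are treated in the same way.\qed
\end{proof}

Let $R_0$ be the restriction of $R$ to these sets, let $k=|X_0|+|Y_0|$, and let $p$ be a ranked model of $R_0$. Define $\hat p(x)$ as the join of $p(C(x))$, and $\hat p(y)$ as the meet of $p(C(y))$. Here the empty join is $(0,0)$ and the empty meet is $(k+1,k+1)$.

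\begin{lemma}\label{lem:extend}
The map $\hat p$ is a model of $R$, and it can be computed in time $O(|X|+|Y|+\mu)$.
\end{lemma}
\begin{proof}
It is a model by~(\ref{eq:gen}). For a row $x$, let $t$ be the meet of $p(R(x)\cap Y_0)$. Each coordinate of $t$ is found by scanning $Y_0$ in the order of that coordinate, and the scan passes only zeros of $x$. We have $C(x)=\{x'\in X_0\colon p(x')\leq t\}$. So $\hat p(x)$ can be read from a table of two-dimensional prefix maxima, which takes time $O(k^2+1)=O(\mu+1)$ to construct. The columns are symmetric.\qed
\end{proof}

These lemmas already solve the 2-chain subgraph cover problem. Apply Lemma~\ref{lem:compress} to the non-adjacency relation, which has $m$ zeros. Construct $\prec$ and $H(R_0)$ in time $O(k^2)=O(m)$ by Lemma~\ref{lem:queries}. Find a transitive orientation $F$ by Theorem~\ref{thm:mcs}, and extend $p_F$ by Lemma~\ref{lem:extend}. This proves the first half of Theorem~\ref{thm:chain}.

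We return to $R_S$, which has at most $2m+n$ zeros. Since it is symmetric, the same vertices can be used to generate its rows and its columns.
\medskip

\noindent\textbf{Phase II.} For each candidate $S$, find a set $V_0$ of $O(\sqrt{n+m})$ vertices that generates the rows and columns of $R_S$. Construct $\prec$ and $H(R_0)$ for the restriction $R_0$ of $R_S$ to these rows and columns.

\subsection{Constructing a symmetric model}
Let $\sigma$ be an involutory automorphism of a graph $H$. An orientation $F$ of $H$ is \emph{skew} if $\sigma$ maps $F$ to $F^{-1}$, and \emph{invariant} if $\sigma$ maps $F$ to itself. The invariant case will be used in Section~\ref{sec:tolerance}.

\begin{lemma}\label{lem:skew}
If $H$ has $k$ vertices and has a skew (respectively, invariant) transitive orientation, then one can be found in time $O(k^2)$.
\end{lemma}
\begin{proof}
Each internal node of the modular decomposition tree of $H$ has a quotient graph on its children, which is edgeless, complete or prime. By Gallai's theorem~\cite{Gal}, the transitive orientations of $H$ correspond to independent choices of a transitive orientation of each quotient. Moreover, each prime quotient has exactly two, one the reverse of the other. Compute the tree and any transitive orientation by Theorem~\ref{thm:mcs}. The map $\sigma$ permutes the nodes of the tree.

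For each pair of nodes exchanged by $\sigma$, keep the orientation at one of them. Give the other its image under $\sigma$, reversed in the skew case.

Now consider a node fixed by $\sigma$. By assumption, its quotient has a transitive orientation with the required symmetry. If the quotient is prime, then both its transitive orientations have this symmetry, so we change nothing. If it is complete, its transitive orientations are the linear orders of the children. In the invariant case $\sigma$ preserves one such order, so it fixes every child, and we change nothing. In the skew case $\sigma$ reverses one such order, so it fixes at most one child. We then order the children as $M_1,\ldots,M_t,\sigma M_t,\ldots,\sigma M_1$, with the fixed child, if any, in the middle.

Every edge of $H$ receives its direction at exactly one node, so the total time is $O(k^2)$.\qed
\end{proof}

Let $\sigma$ exchange $x_v$ and $y_v$ for every $v$. By~(\ref{eq:order}) and our rule for ties, $\sigma$ reverses the order $\prec$ of $R_0$. So it is an automorphism of $H(R_0)$. Let $k=2|V_0|$.
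\medskip

\noindent\textbf{Phase III.} For each candidate $S$, try to find a skew transitive orientation $F$ of $H(R_0)$. Extend $p=p_F$ to $\hat p$, and set $(a(v),b(v))=2\hat p(x_v)-(k+1,k+1)$. Output $(a,b)$ if it is a weighting of $G$.
\medskip

We are ready to complete the proof. By Lemma~\ref{lem:candidates}, some candidate $S$ is the base of a weighting. For this $S$, let $p^*$ be the model~(\ref{eq:sym}), restricted to $R_0$. Suppose that $F_{p^*}$ directs an edge from $z$ to $z'$. By Lemma~\ref{lem:order}(a), there are $y\succeq z$ and $x\preceq z'$ with $p^*_1(y)<p^*_1(x)$. Then $\sigma x\succeq\sigma z'$, $\sigma y\preceq\sigma z$ and $p^*_1(\sigma x)<p^*_1(\sigma y)$. So $F_{p^*}$ directs $\sigma z'$ to $\sigma z$. Thus $F_{p^*}$ is skew, and Lemma~\ref{lem:skew} finds a skew transitive orientation $F$.

Both ${\prec}\cup F$ and ${\prec}\cup F^{-1}$ are reversed by $\sigma$, which means that $p(\sigma z)=(k+1,k+1)-p(z)$. The definition of $\hat p$ preserves this identity. After scaling and translating, $\hat p$ is therefore a model of $R_S$ of the form~(\ref{eq:sym}), and Phase~III outputs a weighting. Each phase takes time $O(n+m)$ for this candidate, and we abandon any other candidate that exceeds this bound. This proves Theorem~\ref{thm:threshold}.

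\section{Proof of Theorem~\ref{thm:trapezoid}}
Let $G=(V,E)$ be a trapezoid graph. Its complement is transitively orientable. By Theorem~\ref{thm:mcs}, we can number the vertices $1,\ldots,n$ so that
\[u\lhd v\iff u<v\text{ and }uv\notin E\]
is a partial order. Habib, Kelly and M\"ohring~\cite{HKM} proved that orders with the same comparability graph have the same interval dimension. For us, this means that $G$ has a representation in which $u\lhd v$ exactly when the trapezoid of $u$ lies to the left of that of $v$. We may assume that all its corners are distinct. Hence the relation
\[R=\{(x_u,y_v)\colon u\lhd v\}\]
has a model: $x_v$ is mapped to the two right corners of the trapezoid of $v$, and $y_v$ to its two left corners. Our task is to compute $\prec$ for this relation.

\subsection{Levels and groups}
We identify $X$ with $V$, so that each $D(z)$ is a set of vertices. We say that $v$ \emph{owns} the elements $x_v,y_v$ and the sets $D(x_v),D(y_v)$. Since $\lhd$ is transitive and irreflexive,
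\begin{equation}\label{eq:chain}
y_v\prec x_v\ \text{ for all }v,\qquad x_u\prec y_v\ \text{ whenever }u\lhd v.
\end{equation}
So only elements with adjacent owners remain to be compared, and $H(R)$ has at most $4m$ edges. A set owned by $v$ contains every $u\lhd v$ and no $u$ with $v\lhd u$. In other words, \emph{it agrees with $\{1,\ldots,v-1\}$ outside the closed neighborhood $N[v]$.}

\begin{observation}\label{obs:near}
If $uv\in E$, then $|u-v|<|N[u]|+|N[v]|$.
\end{observation}
\begin{proof}
By transitivity, every vertex between $u$ and $v$ is adjacent to one of them.\qed
\end{proof}

The \emph{level} of $v$ is the least integer $j$ with $|N[v]|\leq2^j$. Thus
\begin{equation}\label{eq:budget}
\sum_{v\in V}2^{\mathrm{level}(v)}=O(n+m).
\end{equation}
For each $j$, cut $1,\ldots,n$ into consecutive \emph{blocks} of length $2^{j+1}$, the last one possibly shorter. The vertices of level $j$ in one such block form a \emph{group} of level $j$, provided there are any. The \emph{parity} of a group is the parity of the index of its block. For a group $W$ with block $K_W$, let $U_W=K_W\cup\bigcup_{v\in W}N(v)$. Outside $U_W$, every set owned by a vertex of $W$ agrees with the set of vertices preceding $K_W$.

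\begin{observation}\label{obs:window}
If $W$ has level $j$, then $|U_W|\leq6\cdot2^j$.
\end{observation}
\begin{proof}
A vertex preceding $K_W$ has a neighbor in $W$ exactly when it is not in $\bigcap_{v\in W}R(y_v)$. By Observation~\ref{obs:two} for columns, two vertices of $W$ account for all such neighbors. The same observation for rows applies to the vertices following $K_W$. So at most $4\cdot2^j$ vertices of $U_W$ lie outside $K_W$.\qed
\end{proof}

\subsection{Comparing all adjacent pairs}
\begin{lemma}\label{lem:contain}
Let $Q=Y$ or $Q=X\cup Y$. Suppose that for each $z\in Q$, with owner $v$, we are given $D(z)\cap N[v]$. Then in time $O(n+m)$ we can decide whether $z\preceq z'$ for all $z,z'\in Q$ with adjacent owners.
\end{lemma}
\begin{proof}
We consider only the sets $D(z)$ with $z\in Q$. For a group $W$ of level $j$, let $I_W$ and $J_W$ be the intersection and the union of the sets owned by its vertices. Their sizes and their restrictions to $U_W$ can be computed in time $O(|W|2^j)$. By~(\ref{eq:budget}), this takes linear time over all groups.

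Let $W$ and $W'$ be distinct groups of the same level $j$ and the same parity, with $W$ first. Any $v\in W$ and $v'\in W'$ are more than $2^{j+1}$ apart, so $v\lhd v'$ by Observation~\ref{obs:near}. By~(\ref{eq:chain}),
\begin{equation}\label{eq:nested}
I_W\subseteq J_W\subseteq I_{W'}\subseteq J_{W'}.
\end{equation}

Now fix a set $D$ whose owner $w$ has level $i$. We compare $D$, in both directions, with all sets owned by neighbors of $w$ of level at most $i$. Doing this for every $D$ covers all the required pairs.

Call a group \emph{relevant} if its level is at most $i$ and it contains a neighbor of $w$. By Observation~\ref{obs:near}, the block of a relevant group lies within distance $2^{i+2}$ of $w$. In particular, there are $O(2^{i-j})$ relevant groups of level $j$. We spend $O(2^i)$ time on the following preparations. From the sorted adjacency list of $w$, list the relevant groups of each level and parity from left to right. Mark the vertices where $D$ differs from $\{1,\ldots,w-1\}$, so that membership in $D$ can be tested in constant time. Compute $|D|$, and tabulate $|D\cap\{1,\ldots,t-1\}|$ for all vertices $t$ with $|t-w|\leq2^{i+2}$.

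For a relevant group $W$ of level $j$, we can now find $|D\cap I_W|$ and $|D\cap J_W|$ in time $O(2^j)$: take the table entry for $t=\min K_W$, and correct it on $U_W$. So in time $O(2^j)$ we can test whether $I_W\subseteq D$ and whether $D\subseteq J_W$.

Consider one of the lists, of level $j$. By~(\ref{eq:nested}), binary search finds the last group $W^-$ with $I_{W^-}\subseteq D$ and the first group $W^+$ with $D\subseteq J_{W^+}$, using $O(i-j+1)$ tests. Let $T$ be a set owned by a vertex of a group $W$ in this list.
\begin{itemize}
\item If $W$ precedes $W^-$, then $T\subseteq D$. If $W$ follows $W^-$, or $W^-$ does not exist, then $T\not\subseteq D$. If $W=W^-$, then $T\setminus U_W\subseteq I_W\subseteq D$, so $T\subseteq D$ if and only if $T\cap U_W\subseteq D\cap U_W$.
\item If $W$ follows $W^+$, then $D\subseteq T$. If $W$ precedes $W^+$, or $W^+$ does not exist, then $D\not\subseteq T$. If $W=W^+$, then $D\setminus U_W\subseteq J_W\setminus U_W\subseteq T$, so $D\subseteq T$ if and only if $D\cap U_W\subseteq T\cap U_W$.
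\end{itemize}
We postpone the comparisons that involve $W^-$ and $W^+$. For each of these two groups $W$, we \emph{register} $D$ with $W$ by recording the characteristic vector of $D$ on $U_W$. The time spent on $D$, including the lengths of these vectors, is
\[O(2^i)+\sum_{j\leq i}O\bigl((i-j+1)2^j\bigr)=O(2^i).\]
By~(\ref{eq:budget}), the total is linear.

Finally, form a matrix for each group $W$. Its columns are the vertices of $U_W$, and its rows are the sets owned by vertices of $W$ or registered with $W$. These matrices have total area $O(n+m)$. With $q$ as in Lemma~\ref{lem:order}(a), we have $u\in D(z)$ if and only if $-q(z)\leq-q(x_u)$. So each matrix has a model. By Theorem~\ref{thm:lex} and Lemma~\ref{lem:queries}(a), after linear total preprocessing each of the $O(m)$ postponed comparisons takes constant time.\qed
\end{proof}

\subsection{Constructing the trapezoids}
The hypothesis of Lemma~\ref{lem:contain} holds for $Q=Y$, because $D(y_v)\cap N[v]=\emptyset$. Apply this case to the reverse of the order $\lhd$. It decides whether $R(x_u)\supseteq R(x_v)$ for all adjacent $u,v$, which gives us $D(x_v)\cap N[v]$ for every $v$. Then apply the lemma to $\lhd$ itself, with $Q=X\cup Y$.

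Together with~(\ref{eq:chain}), this yields the graph $H(R)$. It also yields the number of predecessors in $\prec$ of every element. If its owner is $v$, there are two for each $u\lhd v$, and the others are owned by vertices of $N[v]$. By Lemma~\ref{lem:order} and Theorem~\ref{thm:mcs}, we can compute a transitive orientation $F$ of $H(R)$ and the model $p=p_F$ in time $O(n+m)$.

Give $v$ the interval $[p_i(y_v),p_i(x_v)]$ on the $i$th line. This is an interval because $y_v\prec x_v$. The trapezoid of $u$ lies to the left of that of $v$ exactly when $x_u\prec y_v$, that is, when $u\lhd v$. So these trapezoids represent $G$. This proves Theorem~\ref{thm:trapezoid}.

\section{Threshold tolerance graphs and orthogonal ray graphs}
\subsection{Threshold tolerance graphs}\label{sec:tolerance}
Monma, Reed and Trotter~\cite{MRT} showed that $G$ is a threshold tolerance graph if and only if there are real numbers $l(v),r(v)$ such that, for $u\neq v$,
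\[uv\in E(\overline G)\iff l(u)\leq r(v)\text{ and }l(v)\leq r(u).\]
They also showed that $\overline G$ is then chordal. Let $G$ be such a graph, and let $S=\{v\colon l(v)\leq r(v)\}$. Then $R_S$ has the model $p^*(x_v)=(l(v),-r(v))$, $p^*(y_v)=(r(v),-l(v))$.

For this class, a valid choice of $S$ is already known~\cite{GWL,Gol}. A vertex is \emph{simplicial} if its neighbors form a clique, and two vertices are \emph{twins} if they have the same closed neighborhood.

\begin{observation}\label{obs:red}
The numbers $l(v),r(v)$ can be chosen so that $V\setminus S$ is the set of simplicial vertices of $\overline G$ that have no twin in $\overline G$.
\end{observation}
\begin{proof}
We work in $\overline G$ and start with distinct numbers. The vertices outside $S$ are simplicial and pairwise non-adjacent. If one of them has a twin, then the twin is in $S$, and we copy its numbers. Now let $v\in S$ be simplicial and without a twin. Its neighbors are not simplicial, so they are in $S$. Raise $l(v)$ to $\min r(u)$ and lower $r(v)$ to $\max l(u)$, where $u$ ranges over these neighbors; use extreme values if there are none. This keeps the graph and removes $v$ from $S$.\qed
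\end{proof}

We show how to find this set $S$ in linear time. Twins in $\overline G$ are found by sorting the adjacency lists of $G$. Take a maximal matching $u_1v_1,\ldots,u_tv_t$ of $G$, where we may assume that $l(u_i)>r(v_i)$. For $i\neq j$, one of $u_iv_j$ and $u_jv_i$ is an edge, so $t=O(\sqrt m)$. Choose an inclusion-minimal vertex cover $C$ among the matched vertices.

A vertex $v$ is simplicial in $\overline G$ exactly when no edge of $G$ avoids $N[v]$. Every vertex of $C$ has a neighbor outside $C$, so for $v\notin C$ this means that $N(v)=C$. To handle $C$, apply Lemma~\ref{lem:compress} to the non-adjacency relation between $C$ and $V\setminus C$. Let $Y_0\subseteq V\setminus C$ generate its columns. If $v,c\in C$ and some vertex outside $C$ is adjacent to $c$ but not to $v$, then by~(\ref{eq:gen}) some vertex of $Y_0$ has this property. So $v\in C$ is simplicial in $\overline G$ if and only if it is simplicial in $\overline G[C\cup Y_0]$. This is a chordal graph on $O(\sqrt m)$ vertices, whose maximal cliques can be listed in time $O(m)$~\cite{RTL}. Its simplicial vertices are those that lie in exactly one of them.

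The model $p^*$ satisfies $p^*_2(\sigma z)=-p^*_1(z)$. Compress $R_S$ to $R_0$ as in Phase~II. By Lemma~\ref{lem:order}(a), for an edge $zz'$ of $H(R_0)$, the inequality $q_1(z)<q_1(z')$ implies $q_2(\sigma z')<q_2(\sigma z)$. So $F_{p^*}$ is invariant, and Lemma~\ref{lem:skew} finds an invariant transitive orientation $F$. The model $p=p_F$ satisfies $p_2(\sigma z)=k+1-p_1(z)$, and so does $\hat p$. Hence $l(v)=\hat p_1(x_v)$ and $r(v)=\hat p_1(y_v)$ represent $G$. This completes the proof of Theorem~\ref{thm:chain}.

\subsection{Two-directional orthogonal ray graphs}
Let $R$ be the adjacency relation of a two-directional orthogonal ray graph, with isolated vertices removed. Compute a lexical ordering in time $O(m\log n)$. All the remaining steps take linear time.

Find a row core $X_0$ and a column core $Y_0$, and let $R_0$ be the restriction of $R$ to them. By the sentence after~(\ref{eq:gen}), the rows of $R_0$ are distinct and irreducible, and have the same containments as in $R$. The same holds for its columns. In particular, the inherited ordering is lexical. From now on, $\preceq$, $f$ and $g$ refer to $R_0$.

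\begin{observation}\label{obs:sparse}
There are $O(n+m)$ pairs $z\preceq z'$, and they can be listed in time $O(n+m)$.
\end{observation}
\begin{proof}
There is at most one empty row, which is above everything, and at most one empty column, which is below everything. Consider a pair $z\preceq z'$ involving neither. By Lemma~\ref{lem:core} and its counterpart for columns, replace $z'$ by its assigned column if $z'$ is a row, and replace $z$ by its assigned row if $z$ is a column. By transitivity, the resulting pair is a one of $R_0$. Each one arises from at most nine pairs, which proves the bound.

The pairs $x\preceq y$ are given. By Lemma~\ref{lem:queries}(a), the rows properly containing $x$ are the later rows in column $f(x)$, so they can be listed in constant time each. The same holds for columns.

It remains to list the pairs $y\preceq x$. For each row $x'$, the columns $y$ with $g(y)=x'$ form an increasing chain. For each $x$ and each $x'\preceq x$, scan this chain for as long as $y\preceq f(x)$. By Lemma~\ref{lem:queries}(b), this produces exactly the required pairs. Each test takes constant time if we process together all rows with the same $f(x)$, and first mark the columns $y\preceq f(x)$.\qed
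\end{proof}

We thus have the complement of $H(R_0)$. Theorem~\ref{thm:mcs} gives a vertex ordering that describes a transitive orientation $F$ of $H(R_0)$. The in-degree of $z$ in $F$ is the number of earlier elements that are not comparable with $z$, and the out-degree is found similarly. So we obtain $p=p_F$ in linear time.

Place each $x\in X\setminus X_0$ at the meet of $p(R(x)\cap Y_0)$. This is correct because $R(x)\cap Y_0$ consists of the columns of $Y_0$ above a single point, namely the join of $p(C(x))$. We now have a model on $X\cup Y_0$. By the symmetric argument, we can place each $y\in Y\setminus Y_0$ at the join of $p(R(y))$. This proves Theorem~\ref{thm:dorg}.

\section{Conclusion}
\noindent\textbf{The auxiliary graph.}
By the theorem of Raschle and Simon, Theorem~\ref{thm:threshold} decides in time $O(n+m)$ whether $G^*$ is bipartite, although $G^*$ may have $\Theta(m^2)$ edges. The cover also gives a 2-coloring of $G^*$: color each edge of $G$ by a threshold graph that contains it. When our algorithm rejects, it does not produce an odd cycle of $G^*$. We do not know whether one can be found in linear time.
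\medskip

\noindent\textbf{Complementary classes.}
Applying Theorem~\ref{thm:threshold} to the complement recognizes the intersections of two threshold graphs in time $O(n^2)$. We have not obtained linear time for this class, nor in Theorem~\ref{thm:dorg}. There, the only step that exceeds linear time is the computation of a single lexical ordering.

\end{document}
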